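\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\CCyc}{CC}
\DeclareMathOperator{\msupp}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Characteristic cycles of real nearby cycle sheaves\\ beyond the subanalytic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

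\begin{document}
\maketitle

\begin{abstract}
For a subanalytic family of sheaves $F_a$ on an $n$-dimensional manifold, the characteristic cycle of the real nearby cycle sheaf is the limit of the cycles $\CCyc(F_a)$ as $a\to+0$. We prove this formula with no subanalyticity at $a=0$ and no bound on the masses of the cycles. It is enough that the limit set of the micro-supports in the cosphere bundle has zero $(n+1)$-dimensional Hausdorff measure for the Carnot--Carath\'eodory metric. In the subanalytic case this set has dimension at most $n-1$. The nearby cycle sheaf need not be constructible, and we construct its integral characteristic cycle. The threshold is sharp: the formula fails for a limit set of locally finite measure. We also give a necessary and sufficient condition for the limit formula over an arbitrary locally compact base.
\end{abstract}

\section{Introduction}

The characteristic cycle of a constructible sheaf turns Euler characteristics into intersection numbers in the cotangent bundle (see Kashiwara--Schapira \cite[Chapter IX]{KS90}). One of the main ways of computing it is by degeneration. Limit formulas were obtained by Sabbah \cite{Sab85} and Ginsburg \cite{Gin86} in the complex case, and by Schmid--Vilonen \cite{SV96} and Fu--McCrory \cite{FMc97} in the subanalytic case. Recently Fernandes, Kudomi and Takeuchi \cite[Theorem 1.1]{FKT26} introduced relative characteristic cycles and proved that
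\begin{equation}\label{eq-main}
\CCyc(\psi^{\RR}(F))=\lim_{a\to+0}\CCyc(F_a)
\end{equation}
for an $\RR$-constructible sheaf $F$ on $M\times(-\varepsilon,\varepsilon)$. Here $F_a=F|_{M\times\{a\}}$, and
\[
\psi^{\RR}(F)=\bigl(\mathrm{R}j_*(F|_{M\times I})\bigr)|_{M\times\{0\}}
\]
is the real nearby cycle sheaf, where $I=(0,\varepsilon)$ and $j$ is the inclusion of $M\times I$. They state the formula for a submersion; it is local, so we consider only products.

Both sides of \eqref{eq-main} depend only on $F|_{M\times I}$. The proof in \cite{FKT26} nevertheless needs subanalyticity across $a=0$, which provides a stratification with Thom's condition. Outside the tame setting, there are continuity theorems for normal cycles regarded as integral currents (see Fu \cite{Fu94} and Cohen-Steiner--Commaret \cite{CC26}), and these concern cycles of finite mass. Nadler and Shende \cite{NS20} studied the micro-supports and the morphisms of nearby cycle sheaves of much more general families.

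In this paper, we determine how large the limit of the micro-supports may be, on the scale of Hausdorff measures, for \eqref{eq-main} to hold. Let $n=\dim M$. We call a closed conic set $\Lambda\subset T^*M$ \emph{thin} if its image $\Lambda^\infty$ in the cosphere bundle satisfies
\[
\cH^{n+1}_{\mathrm{cc}}(\Lambda^\infty)=0,
\]
where the Hausdorff measure is taken for the Carnot--Carath\'eodory metric of the contact structure (see Definition \ref{def-thin}). A Legendrian submanifold has dimension $n-1$ for this metric. Every $\Lambda$ with $\cH^{n+1}(\Lambda)=0$ for a Riemannian metric of $T^*M$ is thin.

First we extend characteristic cycles to \emph{thin sheaves}, that is, sheaves with thin micro-support which satisfy a finiteness condition. By Theorem \ref{thm-CC}, such a sheaf has a unique integral cycle satisfying Kashiwara's index formula. The cycle may have fractal support and infinite mass.

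Now let $F$ be a sheaf on $M\times I$. Following \cite{FKT26}, we call it \emph{adapted} if $\msupp(F)$ contains no non-zero multiple of $da$. We write $\msupp_I(F)$ for the image of $\msupp(F)$ in $T^*M\times I$, and $\Lambda_0\subset T^*M$ for the set of its limit points as $a\to+0$.

\begin{theorem}[see Theorem \ref{thm-limit}]\label{thm-A}
Let $F$ be an adapted $\RR$-constructible sheaf on $M\times I$, not assumed to extend constructibly across $a=0$. If $\Lambda_0$ is thin, then $\psi^{\RR}(F)$ is a thin sheaf and \eqref{eq-main} holds.
\end{theorem}

In the setting of \cite{FKT26} the set $\Lambda_0$ is subanalytic of dimension at most $n$, so their theorem is a special case. One might hope that \eqref{eq-main} holds whenever $\psi^{\RR}(F)$ is constructible. This is false, and it already fails when ``zero measure'' is weakened to ``locally finite measure''.

\begin{theorem}[see Examples \ref{ex-bars} and \ref{ex-eye}]\label{thm-B}
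For every $n\geq1$ there is an adapted $\RR$-constructible sheaf $F$ on $\RR^n\times I$ with the following properties: $\cH^{n+1}_{\mathrm{cc}}$ is locally finite on $\Lambda_0^\infty$, $\psi^{\RR}(F)=0$, and $\CCyc(F_a)$ is a non-zero cycle independent of $a$. For $n\geq2$ there is also a sheaf on $\RR^{n-1}\times S^1\times I$ with the first two properties for which \eqref{eq-main} fails even in the Borel--Moore homology of $\Lambda_0$.
\end{theorem}

Finally, in Theorem \ref{thm-base} we replace the interval by any second countable locally compact space, and assume only that the limits of micro-supports along sequences are thin. This includes all subanalytic families over bases of any dimension. We show that the limit formula is equivalent to a condition on Euler characteristics, and that it then comes from a canonical relative characteristic cycle.

The main step is Proposition \ref{prop-pres}, which describes the top cohomology of a thin set by piecewise linear functions. It replaces the computation of multiplicities at generic smooth points, which a thin set need not have. The approximation by isotropic chains behind it, and its use to compare Hausdorff and topological dimensions, go back to Gromov \cite{Gro96}; we prove the elementary version that we need. The characterization of normal cycles by Euler characteristics is due to Fu \cite{Fu94}, and our use of non-characteristic domains follows \cite{NS20}. The trace kernels of \cite{KS14} give another way of attaching classes, with coefficients in the base field, to objects that are not $\RR$-constructible. We do not use them.

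\section{Preliminary notions and results}

Let $M$ be a $C^\infty$-manifold of dimension $n\geq1$, real analytic whenever constructibility is mentioned. A sheaf is an object of $\mathbf{D}^{\mathrm b}(k_M)$, where $k$ is any field. Cycles have integer coefficients. We write $\pi\colon T^*M\to M$ for the projection, $\dot T^*M$ for the complement of the zero section, and $o=\pi^{-1}\mathrm{or}_M$, so that $\pi^{-1}\omega_M=o[n]$. By convention, the zero section is added to micro-supports and to all thin sets. We set $V=\RR^n$.

\subsection{Thin subsets of cotangent bundles}

For $(x,\xi)\in V\times S^{n-1}$ and $r>0$, the \emph{box} of size $r$ at $(x,\xi)$ is
\[
\{(x',\xi')\in V\times S^{n-1} : |x'-x|\leq r,\ |\xi'-\xi|\leq r,\ |\langle\xi,x'-x\rangle|\leq r^2\}.
\]

\begin{definition}\label{def-thin}
A closed conic set $\Lambda\subset T^*M$ is \emph{thin} if, in each coordinate system, $\Lambda^\infty$ can be covered by countably many boxes of sizes $r_i$ with $\sum r_i^{n+1}$ arbitrarily small.
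\end{definition}

Small boxes are comparable to Carnot--Carath\'eodory balls, so this is the condition of the introduction; only boxes will be used. By Taylor's formula, a change of coordinates locally sends a box of size $r$ into one of size $O(r)$. Hence thinness can be checked in one atlas. It is preserved by finite unions.

A Euclidean ball of radius $r$ is covered by $O(1/r)$ boxes of size $2r$. Thus $\Lambda$ is thin if $\cH^n(\Lambda^\infty)=0$. By the coarea inequality, this holds if $\cH^{n+1}(\Lambda)=0$. The same count shows that $\cH^{n+1}_{\mathrm{cc}}$ is locally finite on subanalytic sets of dimension $n$.

\begin{lemma}\label{lem-generic}
Let $\Lambda\subset T^*V$ be thin. After a suitable Euclidean motion of the coordinates, $T^*_AV\cap\Lambda\cap\dot T^*V=\emptyset$ for every rational affine subspace $A\subset V$.
\end{lemma}

\begin{proof}
Fix $A$ of dimension $d<n$ and a box of size $r$ at $(x,\xi)$. We estimate the measure of the set of motions $g$, in a fixed bounded set, for which the conormal bundle of $gA$ meets the box.

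The normal space of $gA$ must contain a unit covector $\xi'$ with $|\xi'-\xi|\leq r$. This restricts the rotation to a set of measure $O(r^d)$. Given the rotation, project the base of the box to the normal space. The image has diameter $O(r)$ and width $O(r^2)$ in the direction $\xi'$. So the translation is restricted to a set of measure $O(r^{n-d+1})$. The total is $O(r^{n+1})$. Summing over coverings of $\Lambda^\infty$, we see that the bad motions for $A$ form a null set. There are countably many $A$.
\end{proof}

We call such coordinates \emph{generic} for $\Lambda$.

\subsection{Approximation by isotropic chains}

A \emph{rational chain} in $T^*V$ is a finite sum of affine singular simplices with rational vertices. Such chains compute the homology of open sets and of pairs of open sets. A rational simplex with vertices $(x_i,\xi_i)$ is \emph{isotropic} if $\langle\xi_i,x_j-x_l\rangle=0$ for all $i,j,l$. It then lies in $T^*_AV$, where $A$ is the affine span of the $x_i$.

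Isotropic chains form a subcomplex which is stable under barycentric subdivision. In generic coordinates, every isotropic chain in $\dot T^*V$ avoids $\Lambda$. Below, the $\delta$-neighborhood of a point $(x,\xi)$ means the product of the two balls of radius $\delta$.

\begin{lemma}\label{lem-fill}
For every $N$ there is an $N'$ with the following property. Given a compact set $K\subset\dot T^*V$ and $\delta>0$, there is an $\eta>0$ such that, for $p\in K$ and $0\leq j\leq n-2$, every reduced isotropic $j$-cycle with at most $N$ vertices in the $\eta$-neighborhood of $p$ bounds an isotropic chain with at most $N'$ vertices in the $\delta$-neighborhood of $p$.
\end{lemma}

The proof is in Appendix \ref{app}. It is important that $N'$ does not depend on $\delta$.

\begin{proposition}\label{prop-approx}
Let $c$ be a rational chain in $\dot T^*V$ and let $\delta>0$. After sufficiently many barycentric subdivisions of $c$, there is an augmentation-preserving chain map $\phi$, from the complex spanned by its faces of dimension at most $n-1$ to the complex of isotropic chains, which fixes the isotropic faces and is chain homotopic to the inclusion. Both $\phi$ and the homotopy send each face into the $\delta$-neighborhood of one of its vertices.
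\end{proposition}

\begin{proof}
We use induction on the dimension $j$ of a face $s$. If $s$ is isotropic, as every vertex is, set $\phi(s)=s$. Otherwise let $\phi(s)$ be a filling of $\phi(\partial s)$ given by Lemma \ref{lem-fill}.

The constants are chosen in two passes. Starting from $N_0=1$, we first obtain bounds $N_j$ for the number of vertices of $\phi(s)$, depending only on $j$ and $n$. We then choose
\[
\delta\gg\delta_{n-1}\gg\cdots\gg\delta_0,
\]
so that the lemma turns cycles of size $3\delta_{j-1}$ into chains of size $\delta_j$. Finally we subdivide until the mesh is less than $\delta_0$.

The homotopy is given by the acyclic carrier theorem. As the carrier of $s$ we take the convex hull of $s$ and of the chains $\phi(s')$ for all faces $s'$ of $s$.
\end{proof}

\subsection{Cycles on thin sets and their limits}\label{subsec-limit}

\begin{proposition}\label{prop-dim}
If $A$ is a locally closed subset of a thin set $\Lambda$, then $H^j_c(A;o)=0$ for $j>n$.
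\end{proposition}

\begin{proof}
Take generic coordinates and an open set $O\subset\dot T^*V$. By Alexander duality,
\[
H^j_c(\Lambda\cap O)\simeq H_{2n-j}(O,O\setminus\Lambda),
\]
and $2n-j\leq n-1$. By Proposition \ref{prop-approx} with $\delta$ small, each class on the right is represented by an isotropic chain. This chain avoids $\Lambda$, so the class is zero.

The zero section has dimension $n$. Excision, Mayer--Vietoris sequences and direct limits therefore give the assertion for all open subsets of $\Lambda$. A locally closed subset is the difference of two nested open ones, and excision applies again.
\end{proof}

Let $A$ be a closed subset of a thin set. A \emph{cycle on $A$} is an element of $H^0_A(T^*M;\pi^{-1}\omega_M)$. By duality and Proposition \ref{prop-dim},
\begin{equation}\label{eq-dual}
\begin{split}
H^0_A(T^*M;\pi^{-1}\omega_M)&\simeq\Hom(H^n_c(A;o),\ZZ),\\
H^n_c(A;o)&\simeq H_n(T^*M,T^*M\setminus A;o).
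\end{split}
\end{equation}
The local cohomology in negative degrees vanishes on every open set. Hence cycles form a sheaf, and a cycle comes from a unique cycle on its support. For a compact $n$-chain $u$ with coefficients in $o$ whose boundary avoids $\supp C$, we write $\langle C,u\rangle$ for the intersection number given by \eqref{eq-dual}.

From now on, a \emph{base} is a second countable locally compact Hausdorff space.

\begin{lemma}\label{lem-glue}
Let $\Sigma$ be a base and let $A\subset T^*M\times\Sigma$ be closed. Assume that each fiber $A_s$ lies in a thin set, and let $C_s$ be a cycle on $A_s$. At most one class in $H^0_A(T^*M\times\Sigma;\pi^{-1}\omega_M)$ restricts to $C_s$ for all $s$. It exists if and only if, for every $s$ and every chain $u$ in a set of generators of $H^n_c(A_s;o)$, the function $t\mapsto\langle C_t,u\rangle$ is constant near $s$.
\end{lemma}

\begin{proof}
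Let $p\colon A\to\Sigma$ be the projection. By Proposition \ref{prop-dim}, $\mathrm Rp_!o$ lies in degrees at most $n$. Verdier duality therefore identifies our group with
\[
\Hom(\mathrm Rp_!o[n],\ZZ_\Sigma)=\Hom(\mathrm R^np_!o,\ZZ_\Sigma).
\]
A morphism of sheaves is determined by its stalks, which here are the $C_s$.

If $\partial u$ avoids $A_s$, then a neighborhood $O$ of $\partial u$ avoids $A_t$ for $t$ near $s$. The class of $u$ in $H^n_c(T^*M\setminus O;o)$ then defines a section of $\mathrm R^np_!o$ near $s$. These sections generate the stalk. The $C_t$ define a morphism exactly when they send such sections to locally constant functions.
\end{proof}

For $J=[0,\varepsilon)$ and any closed $A\subset T^*M\times J$, a class supported on $A|_I$ extends uniquely to a class supported on $A$. The restriction of the extension to $a=0$ is its \emph{limit} (see \cite[Section 3]{SV96} and \cite[Section 2.2]{FKT26}). When the fibers are thin, $C_0=\lim C_a$ thus means that $\langle C_a,u\rangle=\langle C_0,u\rangle$ for small $a$ whenever $\partial u$ avoids $A_0$.

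\subsection{Micro-supports and normal cycles}

We use the following facts from \cite[5.3.8, 5.4.14 and 5.4.19]{KS90}.
\begin{enumerate}
\item[(S1)] Suppose that near $x$ a closed set $Z\subset V$ is stable under translation by a convex cone $\gamma$ with non-empty interior. Then the covectors in $\msupp(k_Z)_x$ are non-negative on $\gamma$.
\item[(S2)] If $\msupp(F)\cap(-\msupp(G))$ lies in the zero section, then $\msupp(F\otimes G)\subset\msupp(F)+\msupp(G)$.
\item[(S3)] Let $\varphi$ be $C^1$ and proper on $\supp F$, with $d\varphi\notin\msupp(F)$ on $\supp F\cap\{b\leq\varphi\leq c\}$. Then $\rsect(\{\varphi\leq c\};F)\simeq\rsect(\{\varphi\leq b\};F)$.
\end{enumerate}

\begin{lemma}\label{lem-van}
Let $F,G$ be sheaves on $V$, with $\supp G$ compact, and let $\varphi$ be a $C^1$-function. Suppose that for each $x\in\supp G$ there is a closed convex cone $\Gamma_x$ containing no line such that
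\[
0\neq d\varphi(x)\in\Gamma_x,\qquad-\msupp(G)_x\subset\Gamma_x,\qquad\Gamma_x\cap\msupp(F)_x=\{0\}.
\]
Then $\rsect(V;F\otimes G)=0$.
\end{lemma}

\begin{proof}
The set $d\varphi(x)-\msupp(G)_x$ lies in $\Gamma_x\setminus\{0\}$. So $d\varphi(x)\notin\msupp(F\otimes G)$ by (S2), and (S3) applies.
\end{proof}

Let $\cP$ be the group generated by the indicator functions of compact convex rational polytopes in $V$. For $\beta\in\cP$, the \emph{normal cycle} $N(\beta)$ in $V\times S^{n-1}$ is the antipodal image of the link of $\CCyc(\beta)$. We orient it so that it projects to the boundary of the $n$-chain $\beta\cdot[V]$. The map $N$ is additive, and $N(\one_P)$ is the outward unit normal bundle of a polytope $P$.

\begin{lemma}\label{lem-normal}
The map $N$ is a bijection from $\cP$ onto the group of radial projections of reduced isotropic $(n-1)$-cycles in $\dot T^*V$. If $N(\beta)$ lies over a compact convex set $B$, then $\supp\beta\subset B$.
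\end{lemma}

\begin{proof}
If we replace $S^{n-1}$ by the boundary of $[-1,1]^n$ and triangulate, $N(\one_P)$ becomes an isotropic cycle.

We use Kashiwara's theorem that $\CCyc$ is an isomorphism from the sheaf of constructible functions to that of conic subanalytic Lagrangian cycles \cite[Theorem 9.7.11]{KS90}. It shows that $\beta$ is locally constant outside the projection of $N(\beta)$. Since $\beta$ has compact support, this gives injectivity and the last assertion.

Let $z$ be a reduced isotropic $(n-1)$-cycle. The boundary of the cone over $z$ lies in the zero section, where it bounds a compact $n$-chain. Subtracting this chain and applying the antipodal map, we get a Lagrangian cycle. It lies in the union of the conormal bundles of a finite rational simplicial complex. So the corresponding function is constant on the open simplices, and belongs to $\cP$.
\end{proof}

\section{Definition of characteristic cycles of thin sheaves}

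A \emph{chart} will mean an open subset of $M$ identified with $V$ by a diffeomorphism. A \emph{test domain} for a closed conic set $\Lambda$ is a compact domain $D$ with $C^1$ boundary, contained in a chart, whose outward conormals avoid $\Lambda$. Write $D=\{\varphi\leq0\}$ with $d\varphi\neq0$ on $\partial D$. The graph of $d\varphi$ over $D$ defines a class
\[
[D]\in H_n(T^*M,T^*M\setminus\Lambda;o),
\]
which does not depend on $\varphi$. For an $\RR$-constructible $F$ and a test domain $D$ for $\msupp(F)$, Kashiwara's index theorem \cite[Theorem 9.5.3]{KS90} gives
\begin{equation}\label{eq-index}
\langle\CCyc(F),[D]\rangle=\chi(D;F).
\end{equation}
This fixes our sign convention for intersection numbers.

\begin{definition}
A sheaf $F$ is \emph{thin} if $\msupp(F)$ is thin and $H^*(D;F)$ is finite dimensional for every test domain $D$ for $\msupp(F)$.
\end{definition}

Until Theorem \ref{thm-CC}, let $\Lambda\subset T^*V$ be thin, let the coordinates be generic, and let $F$ be a sheaf with $\msupp(F)\subset\Lambda$. Set $\Omega=T^*V\setminus\Lambda$. For every $\beta\in\cP$ the cycle $N(\beta)$ lies in $\Omega$. It defines a class
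\[
[\beta]\in\widetilde H_{n-1}(\Omega)\simeq H_n(T^*V,\Omega)\simeq H^n_c(\Lambda).
\]

\begin{lemma}\label{lem-compare}
\begin{enumerate}
\item[\rm(i)] Let $P$ be a compact convex rational polytope. For small $r>0$, its closed $r$-neighborhood $D$ is a test domain for $\Lambda$, and
\begin{equation}\label{eq-compare}
[D]=[\one_P],\qquad\rsect(D;F)\simeq\rsect(P;F).
\end{equation}
\item[\rm(ii)] For every test domain $D$ for $\Lambda$ there is a finite union $P$ of compact rational polytopes satisfying \eqref{eq-compare}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The outward normal bundle of $D$ is the image of $N(\one_P)$ under $(x,\xi)\mapsto(x+r\xi,\xi)$. For small $r$ this homotopy stays in $\Omega$. For the second assertion, apply (S3) to $\dist(\cdot,P)^2$ and pass to the limit over the neighborhoods of $P$.

(ii) Interpolate $\varphi$ near $D$ on a fine standard triangulation of a rational cubical grid, and raise the values at the vertices slightly to rational numbers. We obtain a rational piecewise affine function $\varphi_1\geq\varphi$ such that $\varphi_1-\varphi$ and its differential on each simplex are as small as we wish. Set $P=\{\varphi_1\leq0\}\subset D$.

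The set $D\setminus P$ lies in a small collar of $\partial D$. By (S1), over this collar both $-\msupp(k_D)$ and $-\msupp(k_P)$ lie in narrow convex cones around $d\varphi$, which meet $\Lambda$ only at zero. Lemma \ref{lem-van} with $G=k_{D\setminus P}$ gives the isomorphism.

The union of the punctured cones is homotopy equivalent to the collar under $\pi$. It contains $N(\one_P)$ and the normal bundle of $D$. Their projections $\partial P$ and $\partial D$ are homologous in the collar, so $[D]=[\one_P]$.
\end{proof}

\begin{remark}\label{rem-finite}
If $H^*(D;F)$ is finite dimensional for the test domains for $\Lambda$, then $F$ is thin. Indeed, (i) and Mayer--Vietoris give finiteness on all finite unions of rational polytopes. We then apply (ii) with $\msupp(F)$ in place of $\Lambda$.
\end{remark}

\begin{proposition}\label{prop-pres}
The homomorphism $\cP\to H^n_c(\Lambda)$, $\beta\mapsto[\beta]$, is surjective. Let $\mathcal U$ be a covering of $\Omega$ by open conic sets. Then each element of the kernel is a finite sum of functions $\beta_i\in\cP$ such that each $N(\beta_i)$ lies in a member of $\mathcal U$.
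\end{proposition}

\begin{proof}
By Proposition \ref{prop-approx}, every class in $\widetilde H_{n-1}(\Omega)$ is represented by an isotropic cycle. Surjectivity follows from Lemma \ref{lem-normal}.

Suppose that $[\beta]=0$. Let $z$ be an isotropic cycle whose radial projection is $N(\beta)$. Then $z=\partial w$ for a rational $n$-chain $w$ in $\Omega$. Apply Proposition \ref{prop-approx} to $w$, and write $w=\sum m_ss$ after subdivision. The subdivided $z$ is still isotropic, so
\[
z=\phi(z)=\sum_s m_s\,\phi(\partial s).
\]
Each $\phi(\partial s)$ is a reduced isotropic cycle. Since $w$ has compact support, each of them lies in a member of $\mathcal U$ when $\delta$ is small. Lemma \ref{lem-normal} turns this identity into the required decomposition of $\beta$.
\end{proof}

Assume now that $F$ is thin. By Lemma \ref{lem-compare} (i), the Euler characteristic with compact supports $\chi_c(\sigma;F)$ is defined for every relatively open rational simplex $\sigma$. For $\beta\in\cP$, choose a rational triangulation such that $\beta$ is constant on its open simplices, and set
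\[
v_F(\beta)=\sum_\sigma\beta(\sigma)\chi_c(\sigma;F).
\]
Passing to common refinements shows that $v_F\colon\cP\to\ZZ$ is a well defined homomorphism.

\begin{lemma}\label{lem-small}
Every point of $\Omega$ has a conic neighborhood $W$ such that $v_F(\beta)=0$ for all $\beta\in\cP$ with $N(\beta)$ in $W$.
\end{lemma}

\begin{proof}
Let $(x,\xi)\in\Omega$. Choose a neighborhood $U$ of $x$ and a closed convex rational polyhedral cone $\Gamma$, containing no line and having $\xi$ in its interior, such that $U\times(\Gamma\setminus\{0\})\subset\Omega$. Set
\[
\gamma=\{v\in V:\langle\zeta,v\rangle\leq0\text{ for all }\zeta\in\Gamma\}.
\]
Take a rational $\xi_0$ in the interior of $\Gamma$ and a rational $c$ slightly smaller than $\langle\xi_0,x\rangle$, and set $H=\{\xi_0>c\}$. For a small rational cube $B$ around $x$, we have $B\subset H$, and $(B+\gamma)\cap H$ is relatively compact in $U$. Let $W=B\times(\Gamma\setminus\{0\})$.

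Suppose that $N(\beta)$ lies in $W$. By Lemma \ref{lem-normal}, we can write $\beta=\sum m_P\one_P$ with convex rational polytopes $P\subset B$. We claim that
\begin{equation}\label{eq-lens}
\beta=\sum m_P\one_{(P+\gamma)\cap H}.
\end{equation}
Consider the support function of Pukhlikov--Khovanskii \cite{PK92},
\[
h_\beta(\zeta)=\sum m_P\,[\max\nolimits_P\zeta]\in\ZZ[\RR]\qquad(\zeta\in V^*).
\]
It records the Euler integrals of $\beta$ over all closed half-spaces, and these determine $\beta$ (see \cite{PK92} and \cite{Sch95}).

For a generic unit covector $\zeta$, the slice of $N(\one_P)$ at $\zeta$ is the vertex of $P$ where $\zeta$ is maximal. If $\zeta\notin\Gamma$, the slice of $N(\beta)$ is zero, so $h_\beta(\zeta)=0$. By continuity of the maxima, this holds for all $\zeta\notin\Gamma$.

Let $Q$ be a convex polytope with $0\in Q\subset\gamma$. Replacing each $P$ by $P+Q$ translates $h_\beta(\zeta)$ by $\max_Q\zeta$, which is zero for $\zeta\in\Gamma$. Hence $h_\beta$ is unchanged, and $\beta=\sum m_P\one_{P+Q}$. Taking $Q$ large and multiplying by $\one_H$, we obtain \eqref{eq-lens}.

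For $G=k_{(P+\gamma)\cap H}$, (S1) and (S2) give $-\msupp(G)\subset V\times\Gamma$. Lemma \ref{lem-van} with $\varphi=\xi_0$ shows that $v_F$ vanishes on each term of \eqref{eq-lens}.
\end{proof}

\begin{theorem}\label{thm-CC}
Let $\Lambda\subset T^*M$ be thin.
\begin{enumerate}
\item[\rm(i)] The classes of test domains generate $H^n_c(\Lambda;o)$.
\item[\rm(ii)] For a thin sheaf $F$ with $\msupp(F)\subset\Lambda$, there is a unique cycle $\CCyc(F)$ on $\Lambda$ satisfying \eqref{eq-index} for all test domains for $\Lambda$. It does not depend on $\Lambda$, and it is Kashiwara's cycle if $F$ is $\RR$-constructible.
\end{enumerate}
\end{theorem}

\begin{proof}
In a chart, (i) follows from Proposition \ref{prop-pres} and Lemma \ref{lem-compare} (i). By Proposition \ref{prop-dim} and Mayer--Vietoris, $H^n_c(\Lambda;o)$ is generated by the images of the corresponding groups over charts. This proves (i), and by \eqref{eq-dual} also the uniqueness in (ii).

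In a chart, Proposition \ref{prop-pres} and Lemma \ref{lem-small} show that $v_F$ factors through $H^n_c(\Lambda)$. By \eqref{eq-dual} it defines a cycle, and this cycle satisfies \eqref{eq-index} by Lemma \ref{lem-compare} (ii). By uniqueness on the overlaps of charts, these cycles glue. The last two assertions also follow from uniqueness.
\end{proof}

\section{The limit formula for real nearby cycle sheaves}

Let $F$ be an adapted sheaf on $M\times I$, and let $\Lambda$ be the closure of $\msupp_I(F)$ in $T^*M\times J$, where $J=[0,\varepsilon)$. Set $F_0=\psi^{\RR}(F)$. The estimates for open embeddings and restrictions \cite[Theorem 6.3.1 and Corollary 6.4.4]{KS90}, which require no constructibility, give
\begin{equation}\label{eq-ss}
\msupp(F_a)\subset\Lambda_a\qquad(a\in J);
\end{equation}
see also \cite{NS20}.

\begin{theorem}\label{thm-limit}
Assume that $\Lambda_a$ is thin for all $a\in J$ and that $F_a$ is a thin sheaf for all $a\in I$. Then $\psi^{\RR}(F)$ is a thin sheaf. There is a unique class in $H^0_\Lambda(T^*M\times J;\pi^{-1}\omega_M)$ which restricts to $\CCyc(F_a)$ for every $a\in J$. In particular,
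\[
\CCyc(\psi^{\RR}(F))=\lim_{a\to+0}\CCyc(F_a).
\]
\end{theorem}

\begin{proof}
Fix $b\in J$ and a test domain $D=\{\varphi\leq0\}$ for $\Lambda_b$. Since $\Lambda$ is closed, there are $c_0>0$ and an interval $J'$, open in $J$ and containing $b$, such that $D_c=\{\varphi\leq c\}$ is a test domain for $\Lambda_a$ whenever $0\leq c\leq c_0$ and $a\in J'$.

By (S2), over $J'\cap I$ the micro-support of $F_{D_c\times I}$ consists of covectors $(\xi-\lambda\,d\varphi,\tau)$ with $(\xi,\tau)\in\msupp(F)$ and $\lambda\geq0$, where $\lambda=0$ away from $\partial D_c$. If the first component vanishes, then $\lambda=0$ because $D_c$ is a test domain. Then $\tau=0$ because $F$ is adapted. By \cite[Propositions 5.4.4 and 5.4.5]{KS90}, the proper direct image of $F_{D_c\times I}$ on $J'\cap I$ is therefore constant. Its stalks are the complexes $\rsect(D_c;F_a)$, which do not depend on $c$ by (S3).

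If $b=0$, the sets $D_c$ with $c>0$ form a basis of neighborhoods of $D$. Hence, for $a\in J'\cap I$,
\[
H^j(D;\psi^{\RR}(F))\simeq\varinjlim_{c,\delta\to+0}H^j(D_c\times(0,\delta);F)\simeq H^j(D;F_a).
\]
By \eqref{eq-ss} and Remark \ref{rem-finite}, $\psi^{\RR}(F)$ is thin.

We have shown that for every $b\in J$ the function
\[
a\longmapsto\chi(D;F_a)=\langle\CCyc(F_a),[D]\rangle
\]
is constant near $b$. The classes $[D]$ generate $H^n_c(\Lambda_b;o)$ by Theorem \ref{thm-CC} (i). Lemma \ref{lem-glue} now gives the required class.
\end{proof}

If $F$ is adapted and $\RR$-constructible on $M\times I$, then $\Lambda_a$ is subanalytic and isotropic for $a>0$. The hypotheses for $a>0$ are then automatic, and we obtain Theorem \ref{thm-A}. Over $I$, our class gives the relative characteristic cycle of \cite[Section 3]{FKT26} after extension of coefficients, since both have the same fibers.

\begin{remark}
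Suppose that $F$ is $\RR$-constructible on $M\times(-\varepsilon,\varepsilon)$. Over a relatively compact open subset of $M$, and for small $\varepsilon$, its restriction to $M\times I$ is adapted \cite[Section 4]{FKT26}. The set $\msupp_I(F)$ is subanalytic in $T^*M\times(-\varepsilon,\varepsilon)$ of dimension at most $n+1$. Its frontier has dimension at most $n$, so $\Lambda_0$ is thin. This recovers \cite[Theorem 1.1]{FKT26} without Thom's condition.
\end{remark}

\begin{example}
Let $n\geq2$ and $1-2/n<\theta<1$. Let $g_0\geq0$ be a non-zero periodic $C^{1,\theta}$-function on $\RR^{n-1}$, and let $g(y,a)$ be its evolution under the heat equation. The sheaf $F=k_{\{0\leq z\leq g(y,a)\}}$ is $\RR$-constructible and adapted for $a>0$. The set $\Lambda_0^\infty$ consists of conormals to $\{z=0\}$ and to the graph of $g_0$.

Over a cube of side $r$, the differential of $g_0$ varies by $O(r^\theta)$, and $g_0$ differs from an affine function by $O(r^{1+\theta})$. So $O(r^{-(1-\theta)n})$ boxes of size $O(r)$ cover this part of $\Lambda_0^\infty$. Over a bounded set we get $\sum r_i^{n+1}=O(r^{2-(1-\theta)n})$, which tends to zero. Thus Theorem \ref{thm-A} applies. If $g_0$ depends on one variable and its derivative has unbounded variation, the masses of the cycles $\CCyc(F_a)$ are not locally bounded as $a\to+0$, and $\psi^{\RR}(F)$ is not $\RR$-constructible.
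\end{example}

The next two examples prove Theorem \ref{thm-B}. The first cuts an interval into short half-open pieces, a device also used by Berkouk \cite{Ber22}.

\begin{example}\label{ex-bars}
Let $M=\RR$ and $I=(0,1)$. Set
\[
Z_j=\{(x,a):1\leq x<2,\ ja\leq x<(j+1)a\},\qquad F=\bigoplus_{j\geq1}k_{Z_j}.
\]
The sum is locally finite on $M\times I$, so $F$ is $\RR$-constructible. By (S2), $\msupp(k_{Z_j})$ lies in the cone spanned by $dx$ and $dx-(j+1)da$. Hence $F$ is adapted, and $\Lambda_0^\infty=[1,2]\times\{dx\}$.

For every $a$, the stalkwise Euler characteristic of $F_a$ is $\one_{[1,2)}$. Therefore
\[
\CCyc(F_a)=\CCyc(k_{[1,2)})\neq0\qquad(a\in I).
\]
On the other hand, for a compact interval $K$ we have
\[
H^*(K\times(0,\delta];F)=\prod_jH^*(K\times(0,\delta];k_{Z_j}).
\]
The factors with $j\geq2/\delta$ vanish, because the non-empty fibers of $Z_j$ over $K$ are half-open intervals, relatively compact in $(0,\delta]$. The finitely many other factors restrict to zero when $\delta$ is decreased enough. Thus $\psi^{\RR}(F)=0$. For general $n$, take $F\boxtimes k_{\RR^{n-1}}$; then $\Lambda_0^\infty$ is semialgebraic of dimension $n$.
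\end{example}

In this example the limit cycle is a boundary in $\Lambda_0$. The formula cannot be saved by reading it in homology.

\begin{example}\label{ex-eye}
Let $n\geq2$, $M=\RR^{n-1}_y\times(\RR/4\ZZ)_z$ and $h(y)=\max(0,1-|y|^2)^{3/2}$. Let $F=k_Z$, where $Z$ is the image in $M\times I$ of
\[
\{(y,z,a):-h(y)\leq z-1/a<h(y)\}.
\]
The non-zero covectors of $\msupp(F)$ are positive multiples of $d(z-1/a\pm h)$, so $F$ is adapted. Over a small compact subset of $M$, the set $Z$ splits into a sequence of pieces, each bounded away from $a=0$. Apart from finitely many pieces, their non-empty fibers over $M$ are half-open intervals. As before, $\psi^{\RR}(F)=0$.

Here $\Lambda_0^\infty\simeq L\times S^1$, where $L=\{(y,\pm dh(y)):|y|\leq1\}$. All the cycles $\CCyc(F_a)$ lie in $\Lambda_0$. By homotopy invariance, their limit in $H^0_{\Lambda_0}(T^*M;\pi^{-1}\omega_M)$ is their common class. The link of $\CCyc(F_a)$ projects to a cycle on $L$ with multiplicity $\pm1$ on both sheets. This cycle is non-zero in $H_{n-1}(L)$, because $\dim L=n-1$. Hence the limit is not zero.
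\end{example}

\begin{remark}
These examples show that Theorem \ref{thm-A} is optimal among conditions on Hausdorff measure. They do not classify all admissible limit sets. In particular, we do not know whether it suffices that $\Lambda_0$ has topological dimension at most $n$.
\end{remark}

\section{Relative characteristic cycles over an arbitrary base}

Let $(F_s)_{s\in\Sigma}$ be a family of thin sheaves on $M$ indexed by a base $\Sigma$. We call it \emph{sequentially thin} if, whenever $s_i\to s$ and the sets $\msupp(F_{s_i})$ converge to a set $K$ in the sense of Kuratowski, $K$ is thin. Recall that every sequence of closed sets has a convergent subsequence.

The fibers of any $\RR$-constructible sheaf on a product of manifolds $M\times\Sigma$ form such a family. Indeed, a local stratification of the projection shows that their micro-supports lie in a subanalytic family of sets of dimension at most $n$. A Hausdorff limit of compact members of a bounded such family is again subanalytic of dimension at most $n$ (see \cite{vdD05}).

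Set $C_s=\CCyc(F_s)$, and let $|C|$ be the closure of $\bigcup_s\supp C_s\times\{s\}$ in $T^*M\times\Sigma$. The fibers of $|C|$ need not lie in thin sets, so Lemma \ref{lem-glue} does not apply directly. Condition (E) below is a form of the local Euler condition of Fulton--MacPherson \cite{FM81}.

\begin{theorem}\label{thm-base}
\begin{enumerate}
\item[\rm(i)] For a sequentially thin family, the following are equivalent.
\begin{enumerate}
\item[\rm(E)] If $s_i\to s$ and $\msupp(F_{s_i})\to K$, then for every test domain $D$ for $K\cup\msupp(F_s)$ we have $\chi(D;F_{s_i})=\chi(D;F_s)$ for large $i$.
\item[\rm(L)] If $s_i\to s$, then for every compact $n$-chain $u$ whose boundary avoids $\supp C_s\cup\limsup\supp C_{s_i}$ we have $\langle C_{s_i},u\rangle=\langle C_s,u\rangle$ for large $i$.
\end{enumerate}
\item[\rm(ii)] There is exactly one way to assign to all such families satisfying {\rm(E)} classes
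\[
\CCyc_\Sigma(F)\in H^0_{|C|}(T^*M\times\Sigma;\pi^{-1}\omega_M)
\]
which equal $\CCyc$ when $\Sigma$ is a point and commute, up to enlargement of supports, with every continuous base change.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq-index}, (L) implies (E). Assume (E). Since it suffices to find a good subsequence in every subsequence, we may assume that $\msupp(F_{s_i})\to K$. Set
\[
A=\supp C_s\cup\limsup\supp C_{s_i}\ \subset\ K'=K\cup\msupp(F_s).
\]
By Proposition \ref{prop-dim}, the map $H^n_c(K';o)\to H^n_c(A;o)$ is surjective. By Theorem \ref{thm-CC} (i), $u$ is therefore a combination of test domains for $K'$, modulo a boundary and a compact chain avoiding $A$. The latter chain avoids $\supp C_{s_i}$ for large $i$. So (L) follows from (E) and \eqref{eq-index}.

(ii) Call the family \emph{equidimensional} if each fiber of $|C|$ lies in a thin set. In this case (L) and Lemma \ref{lem-glue} give a unique class with fibers $C_s$, and these classes commute with base change. We reduce to this case by a proper base change with convex fibers. It plays the role of a blowing up of the base in the complex theory (cf.\ \cite{Sab85}).

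Fix a complete Riemannian metric on $T^*M$. Let $\mathcal L$ be the compact metrizable space of $1$-Lipschitz functions $T^*M\to[0,1]$, with locally uniform convergence. Let $G\subset\Sigma\times\mathcal L$ be the closure of the graph of
\[
s\longmapsto\min\{1,\dist(\cdot,\supp C_s)\}.
\]
For $g\in G_s$, the set $g^{-1}(0)$ is the limit of $\supp C_{s_i}$ for some sequence $s_i\to s$, so it lies in a thin set. It also contains $\supp C_s$. Indeed, by \eqref{eq-dual} every small ball around a point of $\supp C_s$ contains a chain $u$ with $\langle C_s,u\rangle\neq0$. By (L), the closure of this ball meets $g^{-1}(0)$.

Let $\Sigma'$ be the set of pairs $(s,\mu)$, where $\mu$ is a probability measure on $\mathcal L$ supported in $G_s$. Since $G$ is closed, $\Sigma'$ is closed in $\Sigma\times\mathrm{Prob}(\mathcal L)$ for the weak topology. Hence $\Sigma'$ is a base, and $q\colon\Sigma'\to\Sigma$ is proper with non-empty convex fibers. The set
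\[
\Bigl\{(p,s,\mu)\in T^*M\times\Sigma':\int g(p)\,d\mu(g)=0\Bigr\}
\]
is closed and contains $|q^*C|$. Its fiber at $(s,\mu)$ lies in $g^{-1}(0)$ for any $g\in\supp\mu$. So the pulled back family is equidimensional.

By the Vietoris--Begle theorem, pull-back by $q$ is an isomorphism from cohomology with supports in $|C|$ to cohomology with supports in $|C|\times_\Sigma\Sigma'$. We define $\CCyc_\Sigma(F)$ as the class whose pull-back is the image of $\CCyc_{\Sigma'}(q^*F)$. This definition is forced, which proves uniqueness.

Finally, let $h\colon T\to\Sigma$ be a continuous map of bases, and construct $T'\to T$ in the same way. The map $T'\times_\Sigma\Sigma'\to T$ is proper with non-empty convex fibers, so pull-back by it is injective. Both $h^*\CCyc_\Sigma(F)$ and the image of $\CCyc_T(h^*F)$ pull back to the image of the class of the equidimensional family on $T'\times_\Sigma\Sigma'$. Hence they are equal.
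\end{proof}

\begin{example}
Let $M=\RR/2\pi\ZZ$ and let $\Sigma$ be the unit disc. Set $F_{re^{i\theta}}=k_{[\theta,\theta+r)}$ and $F_0=0$. For a closed arc $D$, the number $\chi(D;F_s)$ is the rank of $F_s$ at the right end point of $D$. It follows that (E) holds. Every sequential limit of micro-supports has dimension $1$, but the fiber of $|C|$ at the origin is a half-cylinder of dimension $2$. Thus Theorem \ref{thm-base} applies to subanalytic families that are contained in no closed family of isotropic sets.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem-fill}}\label{app}

We use a variant of Dowker's complex of a relation \cite{Dow52}. Let $p=(x,\xi)$, and let $z\neq0$ be the given cycle. Let $X$ be the abstract simplicial complex whose simplices are the sets of base points of the faces of the simplices of $z$. It has at most $2^N$ simplices.

For $\sigma\in X$, let $L_\sigma$ be the direction space of its affine span. We have $\dim L_\sigma\leq n-2$, and $L_\sigma$ is annihilated by the covector $\xi_\sigma$ of some vertex of $z$. The orthogonal projections of the $L_\sigma$ to $\xi^\perp$ are proper subspaces of $\xi^\perp$. By comparing volumes on the unit sphere, we find a unit vector $e\in\xi^\perp$ with
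\[
\dist(e,L_\sigma)\geq c\qquad(\sigma\in X),
\]
where $c>0$ depends only on $N$ and $n$. Choose a rational point $y$ within $\eta$ of $x+\delta e/2$.

For $\sigma\in X$, take $x_\sigma\in\sigma$, and let $w_\sigma$ be the component of $y-x_\sigma$ orthogonal to $L_\sigma$. Then
\[
|w_\sigma|\geq c\delta/2-2\eta,\qquad\langle\xi_\sigma,w_\sigma\rangle=\langle\xi_\sigma,y-x_\sigma\rangle=O(\eta),
\]
with a constant depending only on $K$ and $\delta$. Identifying $V$ with $V^*$, set
\[
\xi'_\sigma=\xi_\sigma-\frac{\langle\xi_\sigma,w_\sigma\rangle}{|w_\sigma|^2}\,w_\sigma.
\]
This covector is rational and is constant on $\sigma\cup\{y\}$. If $\eta$ is small in terms of $N$, $K$ and $\delta$, then $|\xi'_\sigma-\xi|<\delta$, $|y-x|<\delta$, and $y$ is not a vertex of $X$.

Let $\Xi$ consist of the covectors of the vertices of $z$ and of all the $\xi'_\sigma$. For a simplex $\tau$ of the cone $y*X$, let $\Xi_\tau$ be the set of elements of $\Xi$ which are constant on $\tau$. By construction it is not empty. Let $R$ be the abstract simplicial complex whose simplices are the non-empty subsets of the sets $\tau\times\Xi_\tau$. It contains the simplices of $z$. All its simplices are isotropic and lie in the $\delta$-neighborhood of $p$, and it has at most
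\[
N'=(N+1)(N+2^N)
\]
vertices.

Consider the projection $|R|\to|y*X|$. Its fiber over an interior point of $\tau$ is a non-empty convex subset of the simplex spanned by $\tau\times\Xi_\tau$. The cone $|y*X|$ is contractible, so $R$ is acyclic by the Vietoris--Begle theorem. Hence $z$ bounds an ordered simplicial chain of $R$, which is the required isotropic chain. \qed

\end{document}
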